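\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\set}[1]{{\lbrace #1 \rbrace}}

\begin{document}
\title[Order Dimension in Type $E_8$ and in Rank Three]{The Order Dimension of the Poset of Regions in Type $E_8$ and in Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak order of type $E_8$ has order dimension at most $17$, improving Reading's bound of $19$.
We also determine the order dimension of the poset of regions of every central hyperplane arrangement of rank three: it is the number of facets of the base region.
In particular, dimension equals rank for all simplicial arrangements of rank three, an equality which Poliakova has shown to fail in rank four.
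Both results come from an extension of Reading's covering bound in which different parts of one hyperplane may be handled by different coordinates.
The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The order dimension $\dim(P)$ of a finite poset $P$ is the least $d$ for which $P$ is isomorphic to an induced subposet of $\reals^d$, ordered componentwise.
When $W$ is a finite Coxeter group, $\dim(W)$ denotes the order dimension of its weak order.
The weak order is a special case of the poset of regions $\Po(\A,B)$ of a central hyperplane arrangement~$\A$ with base region~$B$.

\begin{theorem}
\label{e8}
The weak order of type $E_8$ satisfies $\dim(E_8)\le 17$.
\end{theorem}

\begin{theorem}
\label{three}
If $\A$ is a central arrangement of rank three and $B$ is any region of~$\A$, then $\dim(\Po(\A,B))$ equals the number of facets of~$B$.
\end{theorem}

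Flath~\cite{Flath} proved that $\dim(A_n)=n$.
Reading~\cite[Theorem~1.1]{Reading} showed that dimension equals rank in types $A_n$, $B_n$, $D_n$, $H_3$ and $I_2(m)$, and gave the upper bounds $5$, $6$, $9$, $11$ and $19$ for $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$ respectively.
Recently Poliakova~\cite{Poliakova} proved that $\dim(H_4)\ge5$ and $\dim(E_6)\ge7$; she notes that Segovia found an obstruction for $H_4$ independently.
She also reports computer calculations giving the first four lines of the following table.
\[\begin{array}{rcccl}
   &    & \dim(F_4) & =   & 4\\
   &    & \dim(H_4) & =   & 5\\
   &    & \dim(E_6) & =   & 8\\
10 &\le & \dim(E_7) & \le & 11\\
11 &\le & \dim(E_8) & \le & 17
\end{array}\]
The upper bound in the last line is Theorem~\ref{e8}, and is to our knowledge the first improvement of the bound $19$.
The lower bound in that line follows easily from the computed bound for $E_7$ (Proposition~\ref{step}).
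We do not determine $\dim(E_7)$ or $\dim(E_8)$ exactly.

Theorem~\ref{three} says that the lower bound of~\cite[Proposition~3.1]{Reading} is always attained in rank three.
It contains the values for $A_3$, $B_3$ and $H_3$, the last of which was obtained in~\cite{Reading} by computer.
Reading~\cite[Problem~9.3]{Chapter} raised the question whether dimension equals rank for every simplicial arrangement.
By Theorem~\ref{three} it does in rank three, so the counterexample $H_4$ has the smallest possible rank.
Poliakova~\cite[Question~2]{Poliakova} asks whether the supremum $f(n)$ of $\dim(\Po(\A,B))$ over simplicial arrangements of rank $n$ is finite.
Theorem~\ref{three} gives $f(3)=3$.
The nearest earlier general result we know in rank three is that of Blake, Micek and Trotter~\cite{BMT}.
They bound the dimension of a poset with a planar cover graph and a least element by a linear function of the size of its largest standard example.

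Both theorems are deduced from the following bound.

\begin{theorem}
\label{lists}
Let $\A$ be a central arrangement with base region~$B$, and let $L_1,\ldots,L_k$ be lists of hyperplanes of~$\A$.
If every rising segment of $(\A,B)$ is covered by at least one of the lists, then $\dim(\Po(\A,B))\le k$.
\end{theorem}

Informally, a rising segment is a directed segment inside a hyperplane $H\in\A$ which crosses other hyperplanes only in the direction away from~$B$.
A list covers the segment if $H$ occurs in the list and none of the crossed hyperplanes occurs before~$H$.
Reading's bound~\cite[Theorem~1.2]{Reading} is a special case in which the lists partition~$\A$, and our proof of Theorem~\ref{lists} uses his binary-number coordinates.
The new ingredient is the choice of overlapping lists.
In rank three, every hyperplane appears in every list.
In type $E_8$, we divide $112$ hyperplanes among $17$ lists and append the other eight to all of them.

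Section~\ref{arr} sets up notation and defines rising segments.
Theorem~\ref{lists} is proved in Section~\ref{dim}, Theorem~\ref{three} in Section~\ref{rank three}, and Theorem~\ref{e8} in Section~\ref{coxeter}.
Section~\ref{comments} discusses what remains open.

\section{Hyperplane arrangements and rising segments}
\label{arr}
In this section we reduce the comparison of two regions to a question about a segment in a single hyperplane.

Let $\A$ be a finite, nonempty set of linear hyperplanes in $\reals^n$.
Its \emph{regions} are the closures of the components of the complement of $\bigcup\A$.
Fix a region $B$ and a point $x_0$ in its interior.
For each hyperplane we choose a defining linear form $\gamma$ with $\gamma(x_0)<0$.
We identify $\A$ with this set of forms, and write $H_\gamma$ for the kernel of~$\gamma$.
The \emph{rank} of $\A$ is the dimension of the span of the forms.
The \emph{separating set} $S(R)$ of a region $R$ consists of the forms in $\A$ that are positive on the interior of~$R$.
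In the \emph{poset of regions} $\Po(\A,B)$ of Edelman~\cite{Edelman}, $R\le R'$ means $S(R)\subseteq S(R')$.

A form $\gamma\in\A$ is a \emph{wall} of $R$ if $H_\gamma\cap R$ is a facet of~$R$.
Passing through that facet changes the separating set by the single element~$\gamma$.
A region is cut out by the inequalities of its walls.
Thus if no wall of $R$ is in $S(R)$, then $x_0\in R$ and $R=B$.
Likewise, if every wall of $R$ is in $S(R)$, then $R=-B$.

Let $\beta\in\A$.
A \emph{rising segment in $H_\beta$} is an ordered pair $(x,y)$ of points of $H_\beta$, not necessarily distinct, such that
\begin{enumerate}
\item[(i)] neither $x$ nor $y$ lies on any other hyperplane of $\A$, and
\item[(ii)] no $\gamma\in\A$ has $\gamma(x)>0>\gamma(y)$.
\end{enumerate}
A form $\gamma\in\A-\set{\beta}$ \emph{crosses} the segment if $\gamma(x)<0<\gamma(y)$.
Otherwise $\gamma$ has the same nonzero sign at $x$ and at $y$, and we call it \emph{steady}.

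The next two lemmas are versions of~\cite[Proposition~4.1 and Lemma~4.2]{Reading}, which are stated there in terms of subcritical pairs and shards.
The reduction in the first goes back to Rabinovitch and Rival~\cite{RR}.

\begin{lemma}
\label{reduce}
Suppose $R\not\le R'$ in $\Po(\A,B)$.
Then there are regions $J\le R$ and $M\ge R'$, a form $\beta\in\A$ and a rising segment in $H_\beta$, such that $S(J)-S(M)=\set{\beta}$ and $S(M)-S(J)$ is the set of forms crossing the segment.
\end{lemma}
\begin{proof}
Choose $J$ minimal subject to $J\le R$ and $J\not\le R'$.
Then choose $M$ maximal subject to $M\ge R'$ and $J\not\le M$.
Since $J\neq B$, it has a wall $\beta\in S(J)$.
The minimality of $J$ gives $S(J)-\set{\beta}\subseteq S(R')\subseteq S(M)$, and hence $S(J)-S(M)=\set{\beta}$.
Since $M\neq-B$, it has a wall $\beta'\notin S(M)$.
The maximality of $M$ gives $S(J)\subseteq S(M)\cup\set{\beta'}$, so $\beta'=\beta$.

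Pick $x$ in the facet $J\cap H_\beta$ and $y$ in the facet $M\cap H_\beta$, both off the other hyperplanes.
For $\gamma\neq\beta$ we have $\gamma(x)>0$ exactly when $\gamma\in S(J)$, and $\gamma(y)>0$ exactly when $\gamma\in S(M)$.
So $(x,y)$ is a rising segment with the required crossing forms.
\end{proof}

\begin{lemma}
\label{steady}
Suppose $\beta\in\A$ is a positive linear combination of two other forms $\mu,\nu\in\A$.
Then every $\gamma\in\A-\set{\beta}$ in the span of $\mu$ and $\nu$ is steady on every rising segment in $H_\beta$.
\end{lemma}
\begin{proof}
On $H_\beta$, the form $\nu$ is a negative multiple of $\mu$.
If $\mu$ crossed the segment, then $\nu$ would violate (ii).
So $\mu$ is steady, and $\gamma$ agrees on $H_\beta$ with a nonzero multiple of~$\mu$.
\end{proof}

\section{Order dimension and lists}
\label{dim}
In this section we prove Theorem~\ref{lists} and record two elementary lower bounds.

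A \emph{list} is a sequence $L=(\gamma_1,\ldots,\gamma_m)$ of distinct elements of $\A$.
It \emph{covers} a rising segment in $H_\beta$ if $\beta=\gamma_i$ for some $i$ and $\gamma_1,\ldots,\gamma_{i-1}$ are all steady on the segment.
Following~\cite[Section~4]{Reading}, define
\[\eta_L(R):=\sum_{i\,:\,\gamma_i\in S(R)}2^{m-i}.\]
This map is order-preserving on $\Po(\A,B)$.

\begin{proof}[Proof of Theorem~\ref{lists}]
We show that $(\eta_{L_1},\ldots,\eta_{L_k})$ is an embedding into $\reals^k$.
Given $R\not\le R'$, it suffices to find one of the lists $L$ with $\eta_L(R)>\eta_L(R')$.
Take $J$, $M$, $\beta$ and a rising segment as in Lemma~\ref{reduce}, and let $L$ cover the segment.
The sets $S(J)$ and $S(M)$ differ only in $\beta$ and in the crossing forms.
So the first entry of $L$ on which they differ is $\beta$, which belongs to $S(J)$.
Therefore
\[\eta_L(R)\ge\eta_L(J)>\eta_L(M)\ge\eta_L(R').\qedhere\]
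\end{proof}

In our notation, the basic digraph $\D(\A,B)$ of~\cite{Reading} has an arrow $\beta\to\gamma$ unless $\beta$ is a positive combination of two other forms of $\A$ lying in the span of $\beta$ and~$\gamma$.
By Lemma~\ref{steady}, if $\gamma$ crosses a rising segment in $H_\beta$, then $\beta\to\gamma$.
So an acyclic induced sub-digraph, listed with all arrows pointing forward, covers every rising segment in each of its hyperplanes.
This recovers~\cite[Theorem~1.2]{Reading}.

The first lower bound is the standard example of Dushnik and Miller~\cite{DM}.

\begin{lemma}
\label{standard}
If a finite poset $P$ has elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ with $a_i\le b_j$ exactly when $i\neq j$, then $\dim(P)\ge k$.
\end{lemma}
\begin{proof}
In an embedding, each $i$ needs a coordinate $\eta$ with $\eta(a_i)>\eta(b_i)$.
A coordinate serving both $i$ and $j\neq i$ would have $\eta(a_i)>\eta(b_i)\ge\eta(a_j)>\eta(b_j)\ge\eta(a_i)$.
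\end{proof}

The second is used only for the lower bound on $\dim(E_8)$ quoted in the introduction.

\begin{prop}
\label{step}
Let $W$ be a finite Coxeter group, let $s$ be a simple reflection, and let $W'$ be generated by the other simple reflections.
Then $\dim(W)\ge\dim(W')+1$.
\end{prop}
\begin{proof}
Let $w_0$ and $w_0'$ be the longest elements of $W$ and $W'$.
For $v\in W'$ put $\hat v:=vw_0'w_0$.
The inversion set of $\hat v$ consists of the inversions of $v$ and all positive roots outside the root system of $W'$.
Let $(\eta_1,\ldots,\eta_d)$ embed the weak order on $W$.
Since $s\not\le w_0'$, we may assume $\eta_1(s)>\eta_1(w_0')$.
If $u\not\le v$ in $W'$, then $u\not\le\hat v$, although $\eta_1(u)\le\eta_1(w_0')<\eta_1(s)\le\eta_1(\hat v)$.
Hence $\eta_i(u)>\eta_i(\hat v)\ge\eta_i(v)$ for some $i\ge2$.
Thus $(\eta_2,\ldots,\eta_d)$ embeds the weak order on $W'$.
\end{proof}

\section{Arrangements of rank three}
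\label{rank three}
In this section we prove Theorem~\ref{three} by viewing the arrangement as a set of points in a plane.

Let $\A$ have rank three, and scale the forms so that $\gamma(x_0)=-1$ for all $\gamma\in\A$.
They are then distinct points of an affine plane $\Pi$, and their convex hull is a polygon~$Q$.
The region $B$ is defined by the inequalities $\gamma\le0$ for $\gamma\in\A$.
By Farkas' lemma, such an inequality is irredundant exactly when $\gamma$ is a vertex of~$Q$.
So if $B$ has $k$ facets, then $Q$ has $k$ vertices and $k$ edges.

Orient the boundary of $Q$ cyclically.
For each edge $E$, define a list $L_E$ containing all of~$\A$.
It begins with the points of $\A$ on $E$, in the order given by the orientation.
It continues with the remaining points, in weakly increasing order of distance from the line through~$E$.

\begin{prop}
\label{edges}
Every rising segment is covered by $L_E$ for some edge $E$ of~$Q$.
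\end{prop}
\begin{proof}
Let $(x,y)$ be a rising segment in $H_\beta$.
If $\beta$ is a vertex of $Q$, then $\beta$ is the first entry of $L_E$ for the edge $E$ starting at $\beta$, and this list covers the segment.

Suppose $\beta$ is in the relative interior of an edge $E$.
Then $\beta$ is a positive combination of the endpoints of $E$.
Every entry of $L_E$ before $\beta$ lies on $E$, and is steady by Lemma~\ref{steady}.

Finally, suppose $\beta$ is in the interior of $Q$.
If no form crosses the segment, then every $L_E$ covers it, so assume that some form does.
Consider
\[C:=\set{\varphi\in\Pi:\varphi(x)>0>\varphi(y)}.\]
The maps $\varphi\mapsto\varphi(x)$ and $\varphi\mapsto\varphi(y)$ are affine functions on $\Pi$ vanishing at $\beta$.
So $C$ is convex and is a union of open rays issuing from $\beta$.
If $\gamma$ crosses the segment, then $2\beta-\gamma\in C$, so $C$ is nonempty.
The set $C\cap\partial Q$ is the image of $C$ under radial projection from $\beta$ onto $\partial Q$, and is therefore connected.
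By condition (ii), $C$ contains no point of $\A$, and in particular no vertex of~$Q$.
Hence $C\cap\partial Q$ lies in a single edge~$E$.

Now let $\gamma$ be any crossing form.
The ray from $\beta$ through $2\beta-\gamma$ meets $\partial Q$ at a point $\varphi\in E$, and $\beta$ lies strictly between $\varphi$ and $\gamma$.
As $\beta$ is not on the line through $E$, the point $\gamma$ is strictly farther from that line than $\beta$ is.
So every crossing form comes after $\beta$ in $L_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Proposition~\ref{edges} and Theorem~\ref{lists} give $\dim(\Po(\A,B))\le k$.
The reverse inequality is~\cite[Proposition~3.1]{Reading}: if $R_1,\ldots,R_k$ are the regions adjacent to $B$, then $R_i\le-R_j$ exactly when $i\neq j$, and Lemma~\ref{standard} applies.
\end{proof}

When $Q$ is a triangle, the three lists sort $\A$ by the three barycentric coordinates, much as the three orders in Schnyder's work on planar graphs~\cite{Schnyder} sort the vertices.
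If in addition no three points of $\A$ are collinear, then $\D(\A,B)$ is complete.
The bound of~\cite[Theorem~1.2]{Reading} is then $|\A|$, while the dimension is~$3$.

\section{The root system $E_8$}
\label{coxeter}
In this section we prove Theorem~\ref{e8}.
We first divide all but eight of the positive roots into $17$ classes.
We then show that the remaining eight need no coordinate of their own.

\subsection*{Coordinates}
Let $u_1,\ldots,u_8$ be the coordinate functions on $\reals^8$, let $\sigma:=u_1+\cdots+u_8$, and write $[8]:=\set{1,\ldots,8}$.
Give the space of linear forms the positive definite inner product
\[\Bigl\langle\sum a_iu_i,\sum b_iu_i\Bigr\rangle:=\sum a_ib_i-\frac19\Bigl(\sum a_i\Bigr)\Bigl(\sum b_i\Bigr).\]
The integer forms with coefficient sum divisible by $3$ make up an even unimodular lattice of rank eight, which is therefore the $E_8$ lattice.
In this classical model, the $240$ roots are the following $28+56+28+8$ forms of squared length $2$, together with their negatives:
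\[\begin{array}{lcll}
e_{ji}&:=&u_j-u_i&\quad(1\le i<j\le8),\\[2pt]
t_T&:=&\sum_{i\in T}u_i&\quad(T\subseteq[8],\ |T|=3),\\[2pt]
n_P&:=&\sigma-\sum_{i\in P}u_i&\quad(P\subseteq[8],\ |P|=2),\\[2pt]
h_j&:=&\sigma+u_j&\quad(j\in[8]).
\end{array}\]
We abbreviate $t_{\set{a,b,c}}$ to $t_{abc}$ and $n_{\set{a,b}}$ to $n_{ab}$.
Let $\A$ consist of these $120$ forms.
All are negative at $x_0:=(-1,-2,\ldots,-8)$, so they form a system of positive roots.
If $B$ is the region containing $x_0$, then $\Po(\A,B)$ is the weak order of type $E_8$.
Put $\A_0:=\A-\set{h_1,\ldots,h_8}$.

Call two positive roots \emph{neighbors} if their inner product is $1$.
The difference of two neighbors is a root.
Direct calculation shows that two roots in $\A_0$ are neighbors exactly in the following cases:
\begin{equation}
\label{rules}
\begin{array}{ll@{\qquad}ll}
e_{ji},\ e_{j'i'}:& \text{exactly one of } j=j',\ i=i'; & t_T,\ t_{T'}:&|T\cap T'|=2;\\[2pt]
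e_{ji},\ t_T:& j\in T \text{ and } i\notin T; & t_T,\ n_P:&T\cap P=\emptyset;\\[2pt]
e_{ji},\ n_P:& i\in P \text{ and } j\notin P; & n_P,\ n_{P'}:&|P\cap P'|=1.
\end{array}
\end{equation}

\subsection*{Seventeen classes}

\begin{prop}
\label{partition}
The set $\A_0$ can be partitioned into sets $I_1,\ldots,I_{17}$, each consisting of pairwise neighbors.
\end{prop}
\begin{proof}
Row $m$ of the following table gives the subscripts of the roots in $I_m$.
\[\begin{array}{r|l|l|l}
m& e & t & n\\ \hline
1& 21,31,41,51,61,71,81 & & \\
2& & & 12,13,14,15,16,17,18\\
3& & 123,124,134,234 & 58,68,78\\
4& & 156,157,167,567 & 28,38,48\\
5& & 238,248,348 & 56,57,67\\
6& & 568,578,678 & 23,24,34\\
7& 85,86,87 & 128,138,148 & \\
8& 82,83,84 & 158,168,178 & \\ \hline
9& 32,52 & 135,345,356,358 & 27\\
10& 43,53 & 145,245,458 & 36,37\\
11& 54 & 125,235,256,257,258 & \\
12& 62,65 & 136,346,367,368 & 25\\
13& 63 & 146,246,456,467,468 & \\
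14& 64 & 126,236,268 & 45,47\\
15& 73,75 & 127,247,267,278 & 35\\
16& 74,76 & 137,237,357,378 & 46\\
17& 42,72 & 147,347,457,478 & 26
\end{array}\]
The three columns have $28$, $56$ and $28$ entries, with no repetition within a column, so the rows partition $\A_0$.
Any two roots in the same row are neighbors by~\eqref{rules}.
To check rows $9$ through $17$, it helps to note that the triples in these rows share the pairs $35$, $45$, $25$, $36$, $46$, $26$, $27$, $37$ and $47$ respectively.
\end{proof}

\subsection*{The eight remaining roots}
The next lemma is independent of the chosen partition.

\begin{lemma}
\label{top}
Let $j\in[8]$ and let $(x,y)$ be a rising segment in $H_{h_j}$.
Then there are distinct $a,b\in[8]-\set{j}$ such that $t_{abj}$ and all of its neighbors in $\A_0$ are steady on $(x,y)$.
\end{lemma}
\begin{proof}
Let $K:=[8]-\set{j}$.
We have $h_j=t_{cdj}+n_{cd}$ for distinct $c,d\in K$, and $h_j=e_{jc}+h_c$ for $c<j$.
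So by Lemma~\ref{steady},
\begin{equation}
\label{free}
t_{cdj}\text{ and }n_{cd}\ \ (c,d\in K)\quad\text{and}\quad e_{jc}\ \ (c<j)\quad\text{are steady.}
\end{equation}

Let $\delta\in\set{1,-1}$ be a sign, to be chosen below, and put $z_c:=\delta(u_c+\frac12u_j)$ for $c\in K$.
Then $z_c+z_d=\delta\,t_{cdj}$.
By~\eqref{free}, this form has the same nonzero sign at $x$ and at $y$.
Call that sign $\varepsilon(c,d)\in\set{1,-1}$.
Say that a two-element set $\set{a,b}\subseteq K$ is \emph{good} if each four-element subset of $K-\set{a,b}$ can be split into two pairs on both of which $\varepsilon=1$.

We claim that a good set exists for a suitable choice of $\delta$.
The seven numbers $z_c(x)$ are distinct, by condition (i).
Write $K=\set{k_1,\ldots,k_7}$ with
\[z_{k_1}(x)>z_{k_2}(x)>\cdots>z_{k_7}(x),\]
and put $\varepsilon_{pq}:=\varepsilon(k_p,k_q)$ for $p<q$.
Then $\varepsilon_{pq}\ge\varepsilon_{p'q'}$ whenever $p\le p'$ and $q\le q'$.
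So if either of $\varepsilon_{25}$ and $\varepsilon_{34}$ is $-1$, then $\varepsilon_{36}=\varepsilon_{45}=-1$.
Changing $\delta$ reverses the numbering of $K$ and negates $\varepsilon$, so the new values of $\varepsilon_{25}$ and $\varepsilon_{34}$ are the old values of $-\varepsilon_{36}$ and $-\varepsilon_{45}$.
We can therefore fix $\delta$ so that $\varepsilon_{25}=\varepsilon_{34}=1$.
For $1\le p<q<r<s\le5$ we then have $\varepsilon_{ps}\ge\varepsilon_{25}=1$ and $\varepsilon_{qr}\ge\varepsilon_{34}=1$.
Thus $\set{k_6,k_7}$ is good, which proves the claim.

Among all good sets, choose $\set{a,b}$ with $a+b$ as small as possible.
By~\eqref{rules}, the neighbors of $t_{abj}$ in $\A_0$ are the following, where $c$ and $d$ range over $K-\set{a,b}$:
\[t_{acj},\quad t_{bcj},\quad n_{cd},\quad e_{jc}\ (c<j),\quad t_{abc},\quad e_{ac}\ (c<a),\quad e_{bc}\ (c<b).\]
The first four kinds, and $t_{abj}$ itself, are steady by~\eqref{free}.

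Consider $t_{abc}$, and let $F:=K-\set{a,b,c}$, a set of four elements.
Then
\[t_{abc}+\delta\sum_{d\in F}z_d=\sum_{d\in K}u_d+2u_j=h_j.\]
Since $\set{a,b}$ is good, $\sum_{d\in F}z_d$ is positive at both $x$ and $y$.
Since $h_j$ vanishes at both points, $t_{abc}$ is steady.

Finally, suppose $e_{ac}=\delta(z_a-z_c)$ is not steady for some $c\in K-\set{a,b}$ with $c<a$.
Then $z_a>z_c$ at one of the points $x,y$, and $z_a<z_c$ at the other.
For each $d\in K-\set{a,c}$, the first point gives $\varepsilon(a,d)\ge\varepsilon(c,d)$ and the second gives $\varepsilon(a,d)\le\varepsilon(c,d)$.
So the transposition of $a$ and $c$ preserves $\varepsilon$.
It follows that $\set{c,b}$ is good, contradicting the minimality of $a+b$.
The same argument applies to $e_{bc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e8}]
For $m=1,\ldots,17$, let $L_m$ consist of the roots $\gamma\in I_m$ in increasing order of $|\gamma(x_0)|$, followed by $h_1,h_2,\ldots,h_8$.
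There are no ties, because the difference of two roots in $I_m$ is a root.
By Theorem~\ref{lists}, it suffices to show that these lists cover every rising segment.
Consider a rising segment in $H_\beta$.

Suppose $\beta\in I_m$.
If $\gamma$ precedes $\beta$ in $L_m$, then $\beta-\gamma$ is a root that is negative at $x_0$, so it belongs to $\A$.
Lemma~\ref{steady}, applied to $\beta=\gamma+(\beta-\gamma)$, shows that $\gamma$ is steady.
So $L_m$ covers the segment.

Suppose instead that $\beta=h_j$.
Take $a$ and $b$ as in Lemma~\ref{top}, and let $I_m$ be the class containing $t_{abj}$.
Every other root in $I_m$ is a neighbor of $t_{abj}$, so all of $I_m$ is steady.
The remaining entries of $L_m$ before $h_j$ are the $h_i$ with $i<j$.
These are steady by Lemma~\ref{steady}, because $h_j=h_i+e_{ji}$.
So $L_m$ covers the segment in this case as well.
\end{proof}

\section{Comments and questions}
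\label{comments}

\subsection*{The exceptional types}
The values of $\dim(E_7)$ and $\dim(E_8)$ remain unknown.
The bound $\dim(E_8)\ge11$ rests on the computation for $E_7$ reported in~\cite{Poliakova}, which we have not repeated.
From the inequality $\dim(E_6)\ge7$ proved there, Proposition~\ref{step} gives $\dim(E_8)\ge9$.
In the other direction, our proof shows that $\dim(E_8)\le k$ whenever $\A_0$ can be partitioned into $k$ sets of pairwise neighbors.
We do not know whether $k=16$ is possible.

\subsection*{The basic graph}
Reading's bound for $E_8$ is the chromatic number of the graph $G(E_8)$ whose edges are the two-cycles of $\D(\A,B)$.
The computations in~\cite{Reading}, made with programs of Stembridge, place this number between $16$ and $19$.
Neighbors are never adjacent in $G(E_8)$, and $h_1,\ldots,h_8$ are pairwise neighbors.
So Proposition~\ref{partition} also gives $\chi(G(E_8))\le18$.

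\subsection*{Higher rank}
In rank four, the dimension is not bounded by any function of the number of facets of $B$.
As in Section~\ref{rank three}, regard $\A$ as a set of points, now in affine $3$-space.
The separating sets are the subsets cut off by planes missing~$\A$.
Take a tetrahedron and a plane $\Lambda$ strictly separating one vertex $v$ from the other three.
Let $\A$ consist of the four vertices together with points $p_1,\ldots,p_k$ in convex position in $\Lambda$, interior to the tetrahedron.
Then $B$ has four facets.
Tilting $\Lambda$ slightly in either direction about a line that separates $p_i$ from the other $p_j$ shows that $\set{v,p_i}$ and $\set{v}\cup\set{p_j:j\neq i}$ are separating sets.
By Lemma~\ref{standard}, $\dim(\Po(\A,B))\ge k$.
For simplicial arrangements, we do not know whether $f(4)$ is finite.

\end{document}
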